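\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vth}{\bm{\theta}}

\title{Two Faces Suffice: Interim Rules, Matroids, and Dice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Winner-selecting dice choose among candidates with random types: each
candidate rolls the die of his type, and a feasible set with the largest
total score wins. Dughmi, Kempe, and Qiang proved that under a matroid
constraint, any feasible interim rule on $m$ types can be implemented by
dice with at most $m+1$ faces.

We give a one-page proof of this theorem, which also lowers the number
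of faces to two. Each die rounds a number in $[0,m]$ to a random
neighboring integer. We make these numbers as large as possible without
letting any type win too often, and the pigeonhole principle then shows
that no type wins too rarely. The resulting dice are symmetric whenever
the instance is. A separate short argument shows that two faces suffice
under every feasibility constraint, answering a question of the same
authors.
\end{abstract}

\section{Introduction}

An auctioneer allocating goods and a statistician drawing a sample face a
common task. Each must pick a feasible set of \emph{winners} from a pool
of \emph{candidates}, and each cares about how often a candidate of a
given \emph{type} is picked. The list of these probabilities is called an
\emph{interim rule}. Many selection procedures share the same interim
rule, so one may hope to find a particularly simple one among them.

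Myerson's auction \cite{myerson} and Ros\'en's order sampling
\cite{rosen} suggest what to look for: both score the candidates
separately, and then take those with the best scores. Dughmi, Kempe, and
Qiang \cite{DKQ} call such independent random scores
\emph{winner-selecting dice}. Their main theorem says that if the
feasible sets form a matroid and there are $m$ types in all, then any
interim rule that can be implemented at all can be implemented by dice
with at most $m+1$ faces each.

The proof in \cite{DKQ} has several layers. It solves for the scales of
continuous dice through nested applications of the Intermediate Value
Theorem, tracking limits and strict monotonicity of implicitly defined
functions. It then combines these solutions along a chain of tight sets
and across the components of the matroid. Finally, it makes the supports
finite with a Carath\'eodory-type theorem for measures. \emph{We show
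that with a different family of dice, a single extremal choice replaces
all of these steps.}

\subsection{Our Results}

Our main contribution (in Section~\ref{sec:exist}) is an elementary proof
of the theorem of \cite{DKQ}, with $m+1$ improved to $2$. Besides the
basic properties of matroid rank, it uses only the pigeonhole principle
and the fact that a continuous function on a compact set has a maximum.
Interim rules on the boundary of the feasible region need no special
treatment, and neither do separable matroids.

We add two supplements, on which the main proof does not depend. The dice
it produces are automatically symmetric for identical candidates
(Section~\ref{sec:iid}). Moreover, at the price of using Brouwer's
theorem, the matroid assumption can be removed
(Section~\ref{sec:general}). It was conjectured in the concluding section
of \cite{DKQ} that some constraint admits a feasible interim rule with no
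dice implementation; thus, there is no such constraint. All of our
results are existential. We do not revisit the algorithms or the results
on persuasion in \cite{DKQ}.

\subsection{Additional Discussion of Related Work}

The closest work is \cite{DKQ}, which extends an argument of Aires,
Jonasson, and Nerman \cite{AJN} for uniform matroids with one type per
candidate. We know of no other proof of the matroid theorem. We retain
three ideas from \cite{DKQ}: giving each type one parameter, proving weak
monotonicity by coupling the rolls, and observing that types which
outrank all others win as often as the matroid allows. The last is the
equality case of the inequalities of Border \cite{border} and Alaei et
al.\ \cite{alaei}; we do not need the theorem that these inequalities
characterize feasibility. Two-faced dice also appear in \cite{DKQ} in
special cases, such as a four-candidate example in the appendix.

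Solving a monotone system by taking a largest subsolution is Perron's
method. In economics, it is familiar from markets with gross substitutes;
see Kelso and Crawford \cite{KC} for the related ascending process, and
Galichon, Samuelson, and Vernet \cite{GSV} for subsolutions and their
closure under maxima. What we add is the choice of dice. It confines the
parameters to a compact box, and reduces the boundary condition to
counting.

For general constraints, Cai, Daskalakis, and Weinberg \cite{CDW}
implement interim rules by mixtures of virtual welfare maximizers, which
amount to \emph{correlated} dice. Section~\ref{sec:general} is motivated
by the known fact that expected maximizers of randomly perturbed linear
objectives fill the interior of a polytope; see, e.g., Berthet et al.\
\cite{berthet}. Its reduction to finitely many combinatorial patterns is
similar in spirit to the ``weighted words'' of Babson et al.\
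\cite{babson}. No result of the papers cited here is assumed below.

\section{Preliminaries}

\subsection{Winner Selection and Interim Rules}

There are $n$ candidates. Candidate $i$ draws a type $t_i$ independently
from a finite set $T_i$. We take the $T_i$ to be disjoint, and write
$T=\bigcup_i T_i$ and $m=|T|$. Type $t$ shows up with probability
$f(t)>0$. An \emph{environment} $(f,\I)$ also specifies a non-empty
family $\I\subseteq 2^{[n]}$ of feasible sets.

A \emph{winner-selection rule} $\A$ sees the profile
$\bm{t}=(t_1,\dots,t_n)$ and outputs a possibly random member of $\I$. We
say that type $t\in T_i$ \emph{wins} if $t_i=t$ and $i$ is selected. The
rule \emph{implements} the interim rule $\bm{x}\in[0,1]^T$ if each type
$t$ wins with probability $x(t)$ given that it shows up. Equivalently,
each $t$ wins with unconditional probability
\[
  y_t := f(t)\,x(t).
\]
We call $\bm{x}$ \emph{feasible} if some rule implements it.

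\subsection{Matroids}

When $\I$ consists of the independent sets of a matroid $\M$, we denote
the environment by $(f,\M)$. We need two textbook facts \cite{oxley}.
First, all maximal independent subsets of a set $A\subseteq[n]$ have the
same size, the \emph{rank} $r(A)$. Second, rank is \emph{submodular}:
$r(A\cup\{i\})-r(A)$ weakly decreases as $A$ grows.

\subsection{Winner-Selecting Dice}

A \emph{die} is a distribution on $\mathbb{R}$, and its \emph{faces} are
the points of its support. Given one die per type, each candidate obtains
a score by independently rolling the die of his type, and a feasible set
of maximum total score is selected.

For matroids, as in \cite{DKQ}, this set is chosen greedily. The
candidates are scanned from the highest score to the lowest, with ties
resolved by an independent, uniformly random permutation $\pi$ of $[n]$.
A candidate is accepted if his score is positive and accepting him
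preserves independence. A candidate rejected for violating independence
would also violate it later. Hence, if $A$ is an initial segment of the
scan with positive scores, the winners in $A$ form a maximal independent
subset of $A$. That is,
\begin{equation}\label{eq:greedy}
  \text{an initial segment $A$ with positive scores contains exactly
  $r(A)$ winners.}
\end{equation}

\section{Existence of Two-Faced Dice for Matroids}\label{sec:exist}

Since $2\le m+1$, the following contains the main theorem of \cite{DKQ}.

\begin{theorem}\label{thm:main}
In a matroid environment $(f,\M)$ with $m$ types, every feasible interim
rule $\bm{x}$ is implemented by dice with at most two faces each. All
faces can be taken from $\{0,1,\dots,m\}$.
\end{theorem}

For $\vth\in[0,m]^T$, let the die of type $t$ roll
\[
  \lfloor \theta_t+U_t\rfloor,
\]
where the $U_t$ are independent and uniform on $[0,1)$. The only faces of
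this die are $\lfloor\theta_t\rfloor$ and $\lceil\theta_t\rceil$. Let
$g_t(\vth)$ be the unconditional probability that type $t$ wins with
these dice. We must find $\vth$ with $g_t(\vth)=y_t$ for all $t$. We
state two lemmas, deduce the theorem, and then prove the lemmas.

\begin{lemma}\label{lem:monotone}
Each $g_t$ is continuous, and is weakly decreasing in $\theta_s$ for
every $s\ne t$.
\end{lemma}

\begin{lemma}\label{lem:gap}
If $\theta_{t^*}=m$, then some set of types $S\ni t^*$ satisfies
$\sum_{t\in S}g_t(\vth)\ge\sum_{t\in S}y_t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the parameters at which no type wins too often:
\[
  \Theta=\bigl\{\vth\in[0,m]^T : g_t(\vth)\le y_t
  \text{ for all } t\in T\bigr\}.
\]
This set contains $\bm{0}$, since a score of $0$ never wins, and it is
compact by continuity. Choose $\vth\in\Theta$ maximizing
$\sum_t\theta_t$, and suppose that $g_{t^*}(\vth)<y_{t^*}$ for some type
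$t^*$.

If $\theta_{t^*}<m$, increase $\theta_{t^*}$ slightly. By
Lemma~\ref{lem:monotone}, $g_{t^*}$ stays below $y_{t^*}$, and no other
$g_t$ increases. The new point is in $\Theta$, contradicting maximality.

So $\theta_{t^*}=m$. But $g_t(\vth)\le y_t$ holds for all $t$, and
strictly for $t^*$. Thus $\sum_{t\in S}g_t(\vth)<\sum_{t\in S}y_t$ for
every $S\ni t^*$, contradicting Lemma~\ref{lem:gap}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
The die of type $s$ shows the integer $k$ with probability
$\max(0,1-|\theta_s-k|)$. Conditioning on the rolls of all $m$ dice gives
\begin{equation}\label{eq:continuous}
  g_t(\vth)=\sum_{\bm{v}\in\{0,\dots,m\}^T} g_t(\bm{v})
  \prod_{s\in T}\max\bigl(0,\,1-|\theta_s-v_s|\bigr),
\end{equation}
which is continuous in $\vth$.

For monotonicity, let $t\in T_i$. Fix a profile with $t_i=t$, all of the
uniform variables, and $\pi$. Let $A$ be the set of candidates scanned
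before $i$. By \eqref{eq:greedy}, candidate $i$ wins if and only if his
score is positive and $r(A\cup\{i\})-r(A)=1$. Raising $\theta_s$ for
$s\neq t$ leaves the score of $i$ unchanged and lowers no other score, so
$A$ can only grow. By submodularity, this cannot turn $i$ from a loser
into a winner.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
None of the $m$ open intervals $(0,1),(1,2),\dots,(m-1,m)$ contains
$\theta_{t^*}$, and $\vth$ has only $m-1$ other coordinates. So one of
these intervals, say $(k-1,k)$, contains no coordinate of $\vth$. Let
$S=\{t:\theta_t\ge k\}$, and note that $t^*\in S$. Types in $S$ always
roll at least $k\ge1$. All other types have $\theta_t\le k-1$, and hence
always roll at most $k-1$.

For a profile $\bm{t}$, let $A(\bm{t})=\{i:t_i\in S\}$. These candidates
have positive scores and are scanned first, so by \eqref{eq:greedy}, the
dice select exactly $r(A(\bm{t}))$ of them. A rule implementing $\bm{x}$
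selects at most $r(A(\bm{t}))$ of them, because its output is
independent. Taking expectations,
\[
  \sum_{t\in S}g_t(\vth)\;=\;\mathbb{E}\bigl[r(A(\bm{t}))\bigr]
  \;\ge\;\sum_{t\in S}y_t. \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
One face would not suffice: a lone candidate with one type and a constant
score wins always or never. On the other hand, random tie-breaking is
inessential. The proof is unchanged if ties always favor the smaller
index. Subtracting $i/(n+1)$ from all faces of candidate $i$ then
preserves the winners, while making the scores distinct and non-zero.
\end{remark}

\section{Symmetric Dice for I.I.D.\ Candidates}\label{sec:iid}

Suppose that the $T_i$ are copies of one type set, all with the same
prior. An interim rule or a family of dice is \emph{symmetric} if it
treats all copies of a type alike. For a single winner, symmetric dice
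are constructed efficiently in \cite{DKQ} by a dedicated algorithm. Their
existence, for any number of winners, can be read off from our proof.

\begin{corollary}
If the candidates are i.i.d.\ and the feasible sets are those of size at
most $k$, then every feasible symmetric interim rule is implemented by
symmetric dice with at most two faces each.
\end{corollary}

\begin{proof}
Let $\vth,\vth'\in\Theta$, and let $\vth''$ be their coordinatewise
maximum. For a type $t$ with, say, $\theta''_t=\theta_t$,
Lemma~\ref{lem:monotone} gives $g_t(\vth'')\le g_t(\vth)\le y_t$. Hence
$\vth''\in\Theta$, and so the maximizer of $\sum_t\theta_t$ over $\Theta$
is unique. Because ties are broken uniformly, permuting the candidates
preserves $\Theta$. It also preserves the sum, and therefore fixes the
maximizer.
\end{proof}

\section{Winner-Selecting Dice beyond Matroids}\label{sec:general}

Without the matroid assumption, raising one score can help another
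candidate, so monotonicity fails. Nevertheless, rounding dice still
approximate every feasible rule, and having only two faces lets us pass
to the limit.

Describe two-faced dice by labels $a_t^0,a_t^1\in\mathbb{R}$ and the
probabilities $p_t\in[0,1]$ of rolling $a_t^1$. Call the dice
\emph{tie-free} if for every profile and every choice
$\bm{b}\in\{0,1\}^T$ of labels, exactly one set in $\I$ has maximum total
score.

\begin{theorem}\label{thm:general}
In any environment $(f,\I)$, every feasible interim rule $\bm{x}$ is
implemented by tie-free dice with at most two faces each.
\end{theorem}

\begin{proof}
Let $Y\subseteq[0,1]^T$ be the set of vectors of unconditional winning
probabilities achieved by such dice. We show that $Y$ is closed, and that
it contains points arbitrarily close to $\bm{y}$.

Tie-free labels determine a table listing the winner set for each pair
$(\bm{t},\bm{b})$, and there are finitely many possible tables. Once the
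table is fixed, the winning probabilities are polynomials in
$\bm{p}\in[0,1]^T$. Thus $Y$ is a finite union of continuous images of a
cube, and is closed.

Next, fix a positive integer $K$. For $\vth\in[-K,K]^T$, let type
$t\in T_i$ roll $\lfloor\theta_t+U_t\rfloor+2^{-i}$; its labels are
$\lfloor\theta_t\rfloor+2^{-i}$ and $\lfloor\theta_t\rfloor+1+2^{-i}$.
These dice are tie-free, since the total score of a set $I$ has
fractional part $\sum_{i\in I}2^{-i}$, which determines $I$. Let
$\bm{g}(\vth)\in Y$ be their vector of winning probabilities. It is
continuous in $\vth$, by \eqref{eq:continuous} with $\bm{v}$ ranging over
$\{-K,\dots,K\}^T$.

On a common profile, let $W$ be the set chosen by the dice, and $W^*$ the
set chosen by a rule implementing $\bm{x}$. The total score of $W$ is at
least that of $W^*$, and the score of each candidate $i$ is within $2$ of
$\theta_{t_i}$. Therefore,
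$\sum_{i\in W^*}\theta_{t_i}-\sum_{i\in W}\theta_{t_i}
\le 2\,|W\triangle W^*|\le 2n$. In expectation,
\begin{equation}\label{eq:near-optimal}
  \langle\vth,\;\bm{y}-\bm{g}(\vth)\rangle\le 2n .
\end{equation}
Brouwer's theorem states that a continuous map from a closed cube to
itself has a fixed point. Apply it to
$\vth\mapsto K(\bm{y}-\bm{g}(\vth))$ on $[-K,K]^T$. At a fixed point,
\eqref{eq:near-optimal} reads $\|\bm{y}-\bm{g}(\vth)\|_2^2\le 2n/K$.
Letting $K\to\infty$ gives $\bm{y}\in Y$.
\end{proof}

\section{Directions for Future Work}

The computational question raised in \cite{DKQ} is not settled here: can
dice that implement a given rule exactly be found efficiently for
matroids? By Theorem~\ref{thm:main}, it would be enough to find the
largest point of $\Theta$, and no conversion of continuous dice would be
needed. For general constraints, our proof does not identify the faces of
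the dice. It would be interesting to know which constraints allow integer
faces of polynomial size.

\begin{thebibliography}{99}

\bibitem{AJN}
N.~Aires, J.~Jonasson, and O.~Nerman.
Order sampling design with prescribed inclusion probabilities.
\emph{Scandinavian Journal of Statistics}, 29(1):183--187, 2002.

\bibitem{alaei}
S.~Alaei, H.~Fu, N.~Haghpanah, J.~Hartline, and A.~Malekian.
Bayesian optimal auctions via multi- to single-agent reduction.
In \emph{Proc.\ 13th ACM EC}, 2012. arXiv:1203.5099.

\bibitem{babson}
E.~Babson, M.~Duchin, A.~Iseli, P.~Poggi-Corradini, D.~Thurston, and
J.~Tucker-Foltz.
Models of random spanning trees. arXiv:2407.20226, 2024.

\bibitem{berthet}
Q.~Berthet, M.~Blondel, O.~Teboul, M.~Cuturi, J.-P.~Vert, and F.~Bach.
Learning with differentiable perturbed optimizers.
In \emph{Proc.\ NeurIPS}, 2020. arXiv:2002.08676.

\bibitem{border}
K.~C. Border.
Implementation of reduced form auctions: A geometric approach.
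\emph{Econometrica}, 59(4):1175--1187, 1991.

\bibitem{CDW}
Y.~Cai, C.~Daskalakis, and S.~M. Weinberg.
Optimal multi-dimensional mechanism design: Reducing revenue to welfare
maximization.
In \emph{Proc.\ 53rd IEEE FOCS}, 2012. arXiv:1207.5518.

\bibitem{DKQ}
S.~Dughmi, D.~Kempe, and R.~Qiang.
Alea iacta est: Auctions, persuasion, interim rules, and dice.
In \emph{Proc.\ 10th ITCS}, LIPIcs 124, pages 31:1--31:20, 2019.
Full version: arXiv:1811.11417.

\bibitem{GSV}
A.~Galichon, L.~Samuelson, and L.~Vernet.
Monotone comparative statics for equilibrium problems.
arXiv:2207.06731, 2022.

\bibitem{KC}
A.~S. Kelso and V.~P. Crawford.
Job matching, coalition formation, and gross substitutes.
\emph{Econometrica}, 50(6):1483--1504, 1982.

\bibitem{myerson}
R.~B. Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem{oxley}
J.~G. Oxley.
\emph{Matroid Theory}. Oxford University Press, 2nd edition, 2011.

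\bibitem{rosen}
B.~Ros\'en.
Asymptotic theory for order sampling.
\emph{Journal of Statistical Planning and Inference}, 62(2):135--158, 1997.

\end{thebibliography}
\end{document}
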